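\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{i_{\varphi}}
\newcommand{\ReO}{\operatorname{Re}\Omega}
\newcommand{\ImO}{\operatorname{Im}\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Einstein rigidity of homogeneous nearly $\G$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every simply connected homogeneous proper nearly $\G$ manifold is isolated in the moduli space of Einstein metrics. On the Aloff--Wallach spaces $X_{k,l}$ we show that the squashed metric on $X_{1,1}$ is the only homogeneous nearly $\G$ metric with infinitesimal Einstein deformations. To handle that metric, we give a condition under which all Einstein metrics near a nearly $\G$ metric are again nearly $\G$. The condition holds on every squashed $3$-Sasakian $7$-manifold.
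\end{abstract}

\tableofcontents

\section{Introduction}

A positive $3$-form $\varphi$ on a $7$-manifold $M$, with metric $g$ and dual form $\psi=*\varphi$, is a \emph{nearly $\G$ structure} if, after normalization,
\begin{equation}\label{ng2}
d\varphi=4\psi .
\end{equation}
Such structures correspond to unit spinors $\mu$ with
\begin{equation}\label{killing}
\nabla_X\mu=-\tfrac12X\cdot\mu ,
\end{equation}
and they satisfy $\Ric=6g$; see \cite{BFGK}. The structure is \emph{proper} if the solutions of \eqref{killing} form a line. By \cite{FKMS}, the simply connected homogeneous proper examples are the squashed $S^7$, the Berger space $\mathrm{SO}(5)/\mathrm{SO}(3)$ and the Aloff--Wallach spaces
\[
X_{k,l}=\SU(3)/\{\diag(e^{ik\theta},e^{il\theta},e^{-i(k+l)\theta})\},\qquad \gcd(k,l)=1 .
\]
A generic $X_{k,l}$ has two homogeneous nearly $\G$ metrics. On $X_{1,1}$ one of the two is $3$-Sasakian. The other is proper, and we call it the \emph{squashed} metric.

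\medskip\noindent
We call an Einstein metric \emph{rigid} if it is isolated in the moduli space of Einstein metrics modulo scaling and diffeomorphisms. Alexandrov--Semmelmann \cite{AS} computed the infinitesimal Einstein deformations of the three normal homogeneous proper examples. There are none on the squashed $S^7$ or the Berger space. On the squashed $X_{1,1}$ they form a copy of $\mathfrak{su}(3)$, and all of them are infinitesimal nearly $\G$ deformations. Dwivedi--Singhal \cite[Theorem 5.1]{DS} and Nagy--Semmelmann \cite[Theorem 1.2]{NS1} proved that, as nearly $\G$ deformations, these are obstructed to second order. This parallels the theorem of Foscolo \cite{Fos} on the nearly K\"ahler flag manifold, whose Einstein rigidity was later shown by Schwahn \cite{Sch}.

\medskip\noindent
These results leave two questions. The first concerns the remaining Aloff--Wallach spaces. Their metrics are not normal, so the Casimir computation of \cite{AS} is not available, and we know of no earlier determination of their deformations. The second is whether the squashed metric on $X_{1,1}$ is rigid among \emph{all} Einstein metrics. Nagy--Semmelmann \cite[\S1.3]{NS2} pose this as an open problem. They also ask whether the small Einstein deformations of any squashed $3$-Sasakian metric are nearly $\G$. We answer all of these questions.

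\medskip\noindent
{\bf Theorem \ref{thm:aw}.} \emph{Let $g$ be a homogeneous nearly $\G$ metric on an Aloff--Wallach space, other than the squashed metric on $X_{1,1}$. Then $g$ has no non-zero infinitesimal Einstein deformations.}

\medskip\noindent
{\bf Theorem \ref{thm:open}.} \emph{Let $(M,\varphi)$ be a compact proper nearly $\G$ manifold whose infinitesimal Einstein deformations are all infinitesimal nearly $\G$ deformations. Then every Einstein metric sufficiently close to $g$ is, after scaling, induced by a nearly $\G$ structure close to $\varphi$.}

\medskip\noindent
Combining these with the obstruction theorem of \cite{DS,NS1} gives our main result.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{The metric of every simply connected homogeneous proper nearly $\G$ manifold is rigid as an Einstein metric. So is the $3$-Sasakian metric on $X_{1,1}$.}

\medskip\noindent
We do not treat the homogeneous Sasaki--Einstein spaces $Q^{1,1,1}$, $M^{3,2}$ and $V_{5,2}$, which are not proper.

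\medskip\noindent
For parallel spinors, the analogue of Theorem \ref{thm:open} is due to Wang \cite{Wan} and Nordstr\"om \cite{Nor}. Van Coevering \cite{vC} showed that Killing spinors can be lost under Einstein deformation. The twisted Dirac eigenvalue in our proof is the one that Wang \cite{Wan} associated to infinitesimal Einstein deformations which do not preserve the Killing spinor; see also Ohno \cite{Ohn}. Our contribution is to show that it controls the nonlinear problem.

\medskip\noindent
The paper is arranged in the following way. In \S\ref{sec:prelim} we collect known results and three identities. In \S\ref{sec:einstein} we prove Theorem \ref{thm:open} and a rigidity criterion. In \S\ref{sec:aw} we reduce Theorem \ref{thm:aw} to three representations of $\SU(3)$, using an inequality for Killing fields and a $2$-adic argument. These representations are excluded in \S\ref{sec:deform}.

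\section{Preliminaries on $\G$ geometry}\label{sec:prelim}

All manifolds are compact and connected. We use the conventions of \cite[\S2]{DS}, in an orthonormal frame with repeated indices summed. Thus
\[
\varphi_{ijk}\varphi_{abk}=g_{ia}g_{jb}-g_{ib}g_{ja}+\psi_{ijab},\qquad
\nabla_i\varphi_{jkl}=\psi_{ijkl},\qquad \nabla_X\psi=-X\wedge\varphi ,
\]
and $\beta_{ij}\psi_{abij}=-2\beta_{ab}$ for $\beta\in\Omega^2_{14}$. Traceless symmetric tensors are identified with $\Omega^3_{27}$ by
$\ii(h)_{abc}=h_{ap}\varphi_{pbc}+h_{bp}\varphi_{apc}+h_{cp}\varphi_{abp}$.
A unit spinor $\mu$ and its $3$-form are related by
\begin{equation}\label{cliff}
e_i\cdot e_j\cdot\mu=-g_{ij}\mu+\varphi_{ijk}\,e_k\cdot\mu .
\end{equation}

\subsection{Infinitesimal Einstein deformations}

An infinitesimal Einstein deformation of a nearly $\G$ metric is a traceless divergence-free symmetric tensor $h$ with $\Delta_Lh=12h$.

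\begin{theorem}[Alexandrov--Semmelmann \cite{AS}]\label{thm:AS}
The map $\ii$ identifies the infinitesimal Einstein deformations of $g$ with $\cE_{16}\oplus\cE_4\oplus\cE_8$, where
\[
\cE_{16}=\{\gamma\in\Omega^3_{27}:*d\gamma=-4\gamma\},\quad
\cE_{4}=\{\gamma\in\Omega^3_{27}:*d\gamma=2\gamma\},\quad
\cE_{8}=\{\gamma\in\Omega^3_{27}:dd^*\gamma=8\gamma\}.
\]
For a proper structure, $\cE_{16}$ is the space of infinitesimal nearly $\G$ deformations.
\end{theorem}

We also need Koiso's theorem \cite[12.49, 12.52]{Bes}. The Einstein metrics near $g$ in the Ebin slice, with the same volume as $g$, have the same Einstein constant. They lie in a finite-dimensional submanifold whose tangent space at $g$ is the space of infinitesimal Einstein deformations. In particular $g$ is rigid if that space is zero.

\subsection{Identities for $2$-forms and $3$-forms}

The following facts are proved in \cite[\S2.2]{DS}.
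\begin{itemize}
\item If $S$ is symmetric, traceless and divergence-free, then $d\,\ii(S)\in\Omega^4_{27}$.
\item If $\beta\in\Omega^2_{14}$ is co-closed, then $d\beta\in\Omega^3_{27}$.
\item If $\gamma\in\Omega^3_{27}$ is closed, then $d^*\gamma\in\Omega^2_{14}$.
\end{itemize}
For a $2$-tensor $T$ put $(\curl T)_{jl}=\varphi_{ikl}\nabla_iT_{jk}$.

\begin{lemma}\label{lem:curl}
Let $S$ be symmetric, traceless and divergence-free, and let $\gamma=\ii(S)$. Let $\beta\in\Omega^2_{14}$ be co-closed, and write $d\beta=\ii(k)$. Then
\[
d^*\gamma=-2\sk\curl S,\qquad *d\gamma=\ii(\sym\curl S-3S),\qquad \curl\beta=\beta-2k .
\]
\end{lemma}

\begin{proof}
The definition of $\ii$ gives $\nabla_a\gamma_{abc}=(\curl S)_{bc}-(\curl S)_{cb}$, which is the first formula. For traceless symmetric $h$, the contraction identities of \cite[\S2]{DS} give
\begin{gather*}
\ii(h)_{jik}\varphi_{lik}=4h_{jl},\qquad \ii(h)_{abc}\psi_{labc}=0,\qquad (*\ii(h))_{jabc}\psi_{labc}=-12h_{jl},\\
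\ii(h)_{jbc}\psi_{labc}=2(h_{jp}\varphi_{lap}+h_{lp}\varphi_{jap}+h_{ap}\varphi_{ljp}).
\end{gather*}
Differentiate the second and fourth of these with $h=S$, using $\nabla_a\psi_{labc}=4\varphi_{lbc}$. We get
\[
(\nabla_j\gamma_{abc})\psi_{labc}=-12S_{jl},\qquad
(\nabla_a\gamma_{jbc})\psi_{labc}=4(\sym\curl S)_{jl}-16S_{jl}.
\]
Hence $(d\gamma)_{jabc}\psi_{labc}=(\nabla_j\gamma_{abc}-3\nabla_a\gamma_{jbc})\psi_{labc}=-12(\sym\curl S-3S)_{jl}$. Since $d\gamma\in\Omega^4_{27}$, this is the second formula. Finally, $\beta_{ik}\varphi_{lik}=0$ implies
\[
4k_{jl}=(\nabla_j\beta_{ik}+2\nabla_i\beta_{kj})\varphi_{lik}=-\beta_{ik}\psi_{jlik}-2(\curl\beta)_{jl}=2\beta_{jl}-2(\curl\beta)_{jl}.\qedhere
\]
\end{proof}

\section{Einstein deformations of nearly $\G$ metrics}\label{sec:einstein}

\subsection{Dirac operators and persistence of the Killing spinor}

We write $D$ for the Dirac operator on real spinors, and also for the twisted operator $(DP)_j=e_i\cdot\nabla_iP_j$ on spinor-valued $1$-forms.

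\begin{proposition}\label{prop:RS}
Suppose $\cE_4=\cE_8=0$. Let $P$ be a spinor-valued $1$-form such that
\[
DP=\tfrac52P,\qquad e_j\cdot P_j=0,\qquad\nabla_jP_j=0,
\]
and such that the $1$-form $\langle P,\mu\rangle$ is exact. Then $P=0$.
\end{proposition}

\begin{proof}
We have $\nabla_j\langle P_j,\mu\rangle=\frac12\langle e_j\cdot P_j,\mu\rangle=0$. So the exact form $\langle P,\mu\rangle$ is co-closed, hence zero, and $P_j=T_{jk}e_k\cdot\mu$ for a $2$-tensor $T$.

By \eqref{cliff}, the equation $e_j\cdot P_j=0$ says that $T=S+\beta$ with $S$ traceless symmetric and $\beta\in\Omega^2_{14}$. Then $\nabla_jP_j=0$ says that $\nabla_jT_{jk}=0$. Using $e_i\cdot e_k\cdot e_i=5e_k$, we find
\[
(DP)_j=-(\nabla_kT_{jk})\mu+(\curl T-\tfrac52T)_{jl}\,e_l\cdot\mu .
\]
Thus $S$ and $\beta$ are divergence-free and $\curl T=5T$. Put $\gamma=\ii(S)$. By Lemma \ref{lem:curl}, the skew and symmetric parts of $\curl T=5T$ are
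\[
d^*\gamma=-8\beta,\qquad *d\gamma=2(\gamma+d\beta).
\]
The second equation shows that $\gamma+d\beta\in\cE_4$, so $\gamma=-d\beta$. The first then shows that $\gamma\in\cE_8$. Hence $\gamma=0$ and $\beta=0$.
\end{proof}

\begin{theorem}\label{thm:open}
Let $(M,\varphi)$ be a proper nearly $\G$ manifold with $\cE_4=\cE_8=0$, and let $0<\alpha<1$. There is a $C^{2,\alpha}$-neighbourhood of $g$ and a smooth map $g'\mapsto\varphi(g')$ from it to $\G$ structures, with the following properties. We have $\varphi(g)=\varphi$, the form $\varphi(g')$ induces $g'$, and $\varphi(g')$ satisfies \eqref{ng2} whenever $\Ric(g')=6g'$.
\end{theorem}

\begin{proof}
Let $g'$ be a metric with $\Ric=6g'$. Suppose $D\mu'=7a\mu'$ and $\|\mu'\|=1$, where $\|\cdot\|$ is the $L^2$-norm. Put
\[
P_j=\nabla_j\mu'+a\,e_j\cdot\mu' ,
\]
so that $e_j\cdot P_j=0$. The formula $D^2=\nabla^*\nabla+\frac{21}2$ gives
\begin{equation}\label{Pnorm}
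\|P\|^2=42(a^2-\tfrac14),\qquad \nabla_jP_j=-\|P\|^2\mu' .
\end{equation}
Since $e_i\cdot R(e_i,e_j)\mu'=\frac12\Ric(e_j)\cdot\mu'=3e_j\cdot\mu'$, we also have
\begin{equation}\label{DP}
(DP)_j=e_i\cdot(\nabla_iP_j-\nabla_jP_i)=3e_j\cdot\mu'+a(5\nabla_j\mu'-7a\,e_j\cdot\mu')=5aP_j-\tfrac27\|P\|^2e_j\cdot\mu' .
\end{equation}

For $g'=g$, equation \eqref{Pnorm} shows that the $\frac72$-eigenspace of $D$ consists of solutions of \eqref{killing}. By properness, $\frac72$ is a simple eigenvalue. Identify the spinor bundles of nearby metrics as in \cite{BG}. The implicit function theorem then gives a normalized eigenpair $(7a,\mu')$ depending smoothly on $g'\in C^{2,\alpha}$, and $\mu'$ has no zeros. Let $\varphi(g')$ be the $3$-form of $\mu'/|\mu'|$.

It remains to show that $P=0$ when $g'$ is close to $g$ and $\Ric(g')=6g'$. Otherwise there are such metrics $g_n\to g$ with $P^n\ne0$. Then $a_n\to\frac12$, and $\|P^n\|\to0$ by \eqref{Pnorm}. By \eqref{DP} and the elliptic estimate for $D$, the sequence $P^n/\|P^n\|$ is bounded in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $P$ with $\|P\|=1$.

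Divide \eqref{DP} and the second equation of \eqref{Pnorm} by $\|P^n\|$ and pass to the limit. We obtain $DP=\frac52P$ and $\nabla_jP_j=0$, and clearly $e_j\cdot P_j=0$. In particular $P$ is smooth. The forms $\langle P^n,\mu_n\rangle=\frac12d|\mu_n|^2$ are exact, so $\langle P,\mu\rangle$ is exact. This contradicts Proposition \ref{prop:RS}.
\end{proof}

\subsection{Second-order deformations}

Let $Q$ be the second derivative at $\psi$ of the pointwise map sending a positive $4$-form to its dual $3$-form. By \cite[Theorem 1.1]{NS1}, on a proper nearly $\G$ manifold an element $\gamma\in\cE_{16}$ is unobstructed to second order if and only if
\begin{equation}\label{obs}
\int_M\langle Q(*\gamma,*\gamma),\chi\rangle=0\qquad\text{for all }\chi\in\cE_{16}.
\end{equation}
(The quadratic form used in \cite{NS1} has the same $\Omega^3_{27}$-component as $Q$.)

\begin{theorem}\label{thm:rigid}
Let $(M,\varphi)$ be a proper nearly $\G$ manifold with $\cE_4=\cE_8=0$. If every non-zero element of $\cE_{16}$ is obstructed to second order, then $g$ is rigid.
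\end{theorem}

\begin{proof}
Suppose $g$ is not rigid. By Koiso's theorem there are metrics $g_n$ with $\Ric=6g_n$ and numbers $\epsilon_n\to0$ such that $(g_n-g)/\epsilon_n$ converges in $C^{2,\alpha}$ to an infinitesimal Einstein deformation $h\neq0$. Let $\varphi_n=\varphi(g_n)$ be given by Theorem \ref{thm:open}, with dual form $\psi_n$. Then
\[
(\varphi_n-\varphi)/\epsilon_n\to\gamma+X\lrcorner\psi,\qquad (\psi_n-\psi)/\epsilon_n\to*(X\lrcorner\psi-\gamma),
\]
where $\gamma=\frac12\ii(h)\in\cE_{16}$ and $X$ is a vector field.

The linearization of \eqref{ng2} gives $\cL_X\psi=d(X\lrcorner\psi)=4*(X\lrcorner\psi)$. This form lies in $\Omega^4_7$, so $X$ is a Killing field. A Killing field of a proper structure preserves $\psi$, and therefore $X=0$.

For $\chi\in\cE_{16}$, Stokes' theorem gives
\[
0=\int_M(d\varphi_n-4\psi_n)\wedge\chi=-4\int_M\langle\varphi_n+*\psi_n,\chi\rangle ,
\]
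with $*$ taken for $g$. The derivative of the duality map is $-*$ on $\Omega^4_{27}$ and preserves types. So when we expand $\varphi_n$ in powers of $\psi_n-\psi$, the terms of order zero and one in the last integrand vanish. Dividing by $\epsilon_n^2$ and letting $n\to\infty$ yields \eqref{obs}, a contradiction.
\end{proof}

Nagy--Semmelmann \cite[Theorem 1.1]{NS2} proved that $\cE_4=\cE_8=0$ for the proper nearly $\G$ structure obtained by squashing any $3$-Sasakian $7$-manifold. They also identified $\cE_{16}$ with the $24$-eigenspace $\mathcal F$ of the basic Laplacian of the $3$-Sasakian metric, and \eqref{obs} with the condition $f^2\perp\mathcal F$. We obtain the following.

\begin{corollary}\label{cor:3S}
Every Einstein metric near a squashed $3$-Sasakian metric in dimension $7$ is nearly $\G$, up to scaling. The squashed metric is rigid if no non-zero $f\in\mathcal F$ satisfies $f^2\perp\mathcal F$.
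\end{corollary}

\section{Nearly $\G$ structures on the Aloff--Wallach spaces}\label{sec:aw}

\subsection{Structure equations}

From now on indices run over $1,2,3$ and repeated indices are not summed. Formulas written with numerical indices hold for all cyclic permutations, and $\sum$ denotes the sum over those permutations. We omit wedge symbols.

Put $(k_1,k_2,k_3)=(k,l,-k-l)$. Write the Maurer--Cartan form of $\SU(3)$ as $\vartheta=x^{-1}dx$, and set $\theta_1=\vartheta_{23}$, $it_1=\vartheta_{11}$ and $\alpha_1=t_3-t_2$. Choose $c_1,c_2,c_3>0$ and a non-zero real multiple $(z_j)$ of $(k_j)$. Define
\begin{gather*}
y_1=c_2c_3,\qquad p=c_1c_2c_3,\qquad \delta_1=c_2-c_3,\qquad b_1=2y_1z_1,\qquad n_1=\tfrac13(z_2-z_3),\\
f_j=\theta_j/\sqrt{y_j},\qquad \omega_j=\tfrac i2f_j\bar f_j,\qquad\Omega=f_1f_2f_3,\qquad \eta=\tfrac13\sum z_j\alpha_j=\sum n_jt_j .
\end{gather*}
Note that $n_3-n_2=z_1$. On $X_{k,l}$ consider
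\begin{equation}\label{ansatz}
\varphi=\eta\sum\omega_j+\ReO,\qquad \psi=\sum\omega_2\omega_3-\eta\ImO,\qquad g=\eta^2+\sum|f_j|^2 .
\end{equation}
By the classification in \cite{CMS,FKMS} (see also \cite{BO}), every homogeneous nearly $\G$ metric on $X_{k,l}$ is, up to scaling and isometry, induced by a nearly $\G$ structure of this form.

The Maurer--Cartan equation gives
\begin{equation}\label{str}
df_1=i\alpha_1f_1+c_1\bar f_2\bar f_3,\quad d\eta=\sum b_j\omega_j,\quad d\omega_j=c_j\ImO,\quad d\Omega=4\sum c_1\omega_2\omega_3 .
\end{equation}
So \eqref{ng2} means that $\sum c_j=4$ and $b_2+b_3+4c_1=4$. Since $\sum b_jc_j=2p\sum z_j=0$, these conditions amount to
\begin{equation}\label{circle}
\sum c_j=4,\qquad\sum c_j^2=6,\qquad b_j=4c_j-6,\qquad z_j=\frac{2c_j-3}{y_j}=\frac{c_j(2c_j-3)}p .
\end{equation}
Thus the $c_j$ are the roots of $\Pi(c)=c^3-4c^2+5c-p$, whose discriminant is $(2-p)(27p-50)$. It follows that
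\begin{gather}
\tfrac{50}{27}\le p\le2,\qquad \tfrac23\le c_j\le2,\qquad y_j=(c_j-2)^2+1\geq1,\qquad \delta_j^2=(2-c_j)(3c_j-2),\notag\\
\sum y_j=5,\qquad\sum y_j^{-1}=\frac4p,\qquad\sum c_j^3=3p+4,\qquad\sum c_j^4=16p-14,\label{nums}\\
s:=\sum n_j^2=\tfrac13\sum z_j^2=\frac{28p-50}{3p^2}\le\frac12,\quad\text{with equality only for }p=2.\notag
\end{gather}

Since $z_2-z_3=\delta_1(5-2c_1)/p$, two of the $k_j$ agree exactly when two of the $c_j$ agree. So $X_{1,1}$ corresponds to the two extreme values of $p$. For $p=2$ we may take $c=(2,1,1)$, and
\begin{equation}\label{3S}
g=\tfrac14(t_3-t_2)^2+|\theta_1|^2+\tfrac12(|\theta_2|^2+|\theta_3|^2)
\end{equation}
is the $3$-Sasakian metric. For $p=\frac{50}{27}$ we have $c=(\frac23,\frac53,\frac53)$ and get the squashed metric. \emph{We assume from now on that $\frac{50}{27}<p\le2$.}

The diagonal torus $T^2$ acts on the right and preserves $\varphi$. Its action is generated by the unit Killing field $\xi$ dual to $\eta$. Therefore each $\cE_\lambda\otimes\mathbb C$ is a sum of irreducible $\SU(3)$-modules on which $\cL_\xi=iq$ for some real $q$. We call $q$ the \emph{charge}.

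\subsection{An inequality for Killing fields}

\begin{lemma}\label{lem:moment}
Let $\gamma$ be a co-closed complex form with $\Delta\gamma=\lambda\gamma$. Let $K$ be a Killing field with $\cL_K\gamma=i\kappa\gamma$. Then
\[
\kappa^2\int|\gamma|^2\le\lambda\int|K|^2|\gamma|^2 .
\]
\end{lemma}

\begin{proof}
Since $d^*\gamma=0$, Cartan's formula gives $i\kappa\|\gamma\|^2=\langle K\lrcorner d\gamma,\gamma\rangle_{L^2}=\langle d\gamma,K\wedge\gamma\rangle_{L^2}$. Apply the Cauchy--Schwarz inequality and $\|d\gamma\|^2=\lambda\|\gamma\|^2$.
\end{proof}

The lemma applies directly to $\cE_{16}$ and $\cE_4$. It applies to $\cE_8$ through the injective equivariant map $d^*$. Taking $K=\xi$ gives $q^2\le\lambda\le16$.

\begin{corollary}\label{cor:weights}
If a non-trivial module of highest weight $(\ell_1,\ell_2,\ell_3)$, with $\sum\ell_j=0$, occurs in $\cE_\lambda\otimes\mathbb C$, then $\sum\ell_j^2<\lambda/2$.
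\end{corollary}

\begin{proof}
Let $K$ be generated by $H=i\diag(\ell_1,\ell_2,\ell_3)$. A highest weight vector has $|\kappa|=\sum\ell_j^2$. Evaluate $\theta_j$ and $t_j$ on $x^{-1}Hx$. By \eqref{nums},
\[
|K|^2=\sum\frac{|\theta_j|^2}{y_j}+\Big(\sum n_jt_j\Big)^2\le\sum|\theta_j|^2+\tfrac12\sum t_j^2=\tfrac12\sum\ell_j^2 .
\]
Some $y_j$ exceeds $1$, and $\theta_j(x^{-1}Hx)$ is a non-zero real analytic function of $x$. So the inequality is strict on a dense open set. Now apply Lemma \ref{lem:moment}.
\end{proof}

\subsection{Vanishing of the charge}

\begin{proposition}\label{prop:charge}
If some $\cE_\lambda$ is non-zero, then some $\cE_\lambda$ contains a non-zero form of charge $0$.
\end{proposition}

\begin{proof}
For $p=2$, the metric \eqref{3S} is invariant under the right action of $\mathrm S(\mathrm U(1)\times\mathrm U(2))$. This group acts on $X_{1,1}$ through $\mathrm{SO}(3)$, and $\xi$ generates a maximal torus. Every non-zero representation of $\mathrm{SO}(3)$ has a zero weight. So there is a non-zero $\xi$-invariant infinitesimal Einstein deformation, and its components in Theorem \ref{thm:AS} have charge $0$.

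Now let $p<2$, so that the $k_j$ are distinct. We show that a charge $q\neq0$ cannot occur.

\smallskip\noindent
\emph{Step 1: only two spaces remain.} Since $q\eta$ defines a character of $T^2$, the numbers $q(n_3-n_2)=qz_1$ are integers. Hence $qz_j=mk_j$ for an integer $m\ne0$, and
\[
m^2\sum k_j^2=3sq^2<24 .
\]
Up to order and sign, either $(k_j)=(0,1,-1)$ with $|m|\le3$, or $(k_j)=(1,2,-3)$ with $|m|=1$.

\smallskip\noindent
\emph{Step 2: a valuation.} We claim that $p$ is algebraic, and that the $2$-adic valuation has an extension $\nu$ to $\overline{\mathbb Q}\subset\mathbb C$ with $\nu(2)=1$ and $\nu(p)<0$. We have $z_1z_2z_3=(8p-15)/p^2$. In the first case this gives $p=\frac{15}8$, and the claim holds. In the second case $(z_1z_2z_3)^2/(\sum z_j^2)^3=36/14^3$. This says $343p^2(8p-15)^2=36(14p-25)^3$, or
\[
2^6\,7^3p^4-528\cdot7^3p^3+12375\cdot7^2p^2-135000\cdot7p+562500=0 .
\]
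The $7$-adic Newton polygon is a single segment of slope $\frac34$, so this quartic is irreducible over $\mathbb Q$. The product of its roots has $2$-adic valuation $-4$. Hence some conjugate of $p$ is not $2$-integral, which proves the claim.

Let $\nu_0=\min_j\nu(c_j)<0$, attained at $c_1$, say. From $c_2c_3=c_1^2-4c_1+5$ we get $\nu(c_2c_3)=2\nu_0$. So $\nu(c_j)=\nu_0$ and $\nu(y_j)=2\nu_0$ for all $j$. Choose $j$ with $k_j$ odd. Then $q=mk_jy_j/(2c_j-3)$ gives
\[
\nu(q)\le\nu(m)+2\nu_0-\min(1+\nu_0,0)\le\nu_0 .
\]
For the last inequality we used $\nu_0=-1$ and $\nu(m)\le1$ in the first case, and $\nu(m)=0$ in the second.

\smallskip\noindent
\emph{Step 3: the Hodge Laplacian.} Put $\varepsilon_j=f_j/\sqrt2$. Let $\Lambda$ be the exterior algebra on the orthonormal coframe $\eta,\varepsilon_j,\bar\varepsilon_j$. Fix an irreducible module $V$. Choose a weight basis of $V$ in which the elementary matrices $E_{ab}$, $a\ne b$, act by integer matrices. By Frobenius reciprocity, the multiplicity space of charge $q$ forms whose coefficients are matrix coefficients of $V$ is a subspace of $V\otimes\Lambda$. It is spanned by products of such basis vectors with monomials.

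On this space
\[
d=iq\,\eta\wedge{}+d',\qquad d'=d_H+d\eta\wedge(\xi\lrcorner\,\cdot\,),
\]
where $d_H$ is the part of $d$ in the directions $\varepsilon_j,\bar\varepsilon_j$. We have $\theta_j=\sqrt{2y_j}\,\varepsilon_j$, $d_H\varepsilon_1=\sqrt2\,c_1\bar\varepsilon_2\bar\varepsilon_3$ and $d\eta=i\sum b_j\varepsilon_j\bar\varepsilon_j$. So the matrix entries of $d'$ are $\mathbb Z[i]$-linear combinations of the numbers $\sqrt{2y_j}$, $\sqrt2\,c_j$ and $b_j$. The same holds for its adjoint, because $E_{ab}^*=E_{ba}$.

Each of these numbers has valuation greater than $\nu_0\ge\nu(q)$. Therefore all entries of $q^{-2}\Delta-\mathrm{Id}$ have positive valuation. Every eigenvalue of $\Delta$ on this space thus has valuation $2\nu(q)<0$, and cannot be $4$, $8$ or $16$.
\end{proof}

\section{Deformations on the Aloff--Wallach spaces}\label{sec:deform}

Forms of charge $0$ are $T^2$-invariant, so the centre of $\SU(3)$ acts trivially on them and the $\ell_j$ are integers. By Corollary \ref{cor:weights}, we must exclude the following modules of charge $0$:
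\begin{itemize}
\item the trivial module, in $\cE_4$, $\cE_8$ and $\cE_{16}$;
\item $S^3\mathbb C^3$ and its dual, in $\cE_{16}$;
\item the adjoint module, in $\cE_8$ and $\cE_{16}$.
\end{itemize}

\subsection{The trivial module}

\begin{lemma}\label{lem:1}
No $\cE_\lambda$ contains a non-zero $\SU(3)\times T^2$-invariant form.
\end{lemma}

\begin{proof}
The invariant $2$-forms are spanned by the $\omega_j$. Their differentials are multiples of $\ImO\in\Omega^3_7$, which settles $\cE_8$.

An invariant element of $\Omega^3_{27}$ has the form $\sum v_j\eta\omega_j+v\ReO$ with $4v=-\sum v_j$. By \eqref{str}, the equation $*d\gamma=m\gamma$ implies
\[
mv_1=-c_1v_1+(b_3-c_1)v_2+(b_2-c_1)v_3 .
\]
The characteristic polynomial of this system has coefficients which are symmetric of degree at most $3$ in the $c_j$, hence affine in $p$. Its roots are $4,-2,-6$ for $p=2$, and $\frac{10}3,-\frac23,-\frac{20}3$ for $p=\frac{50}{27}$. So it equals $m^3+4m^2-20m+400-224p$. At $m=-4$ its value is $480-224p>0$, and at $m=2$ it is $384-224p<0$.
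\end{proof}

\subsection{The ten-dimensional modules}

\begin{lemma}\label{lem:10}
Neither $S^3\mathbb C^3$ nor its dual occurs in $\cE_{16}\otimes\mathbb C$ with charge $0$.
\end{lemma}

\begin{proof}
Suppose one of them does. After complex conjugation if necessary, an extremal weight vector $\gamma$ has coefficients which are cubic polynomials in $x_{11},x_{12},x_{13}$. By $T^2$-invariance, its coefficient along each monomial in $\eta,f_j,\bar f_j$ is a multiple of a single cubic monomial. Put $r_j=|x_{1j}|^2$. Then $|\gamma|^2$ is a non-negative combination of the functions $\prod r_j^{N_j-1}$, with $N_j\ge1$ and $\sum N_j=6$.

Let $K$ be generated by $i\diag(\frac23,-\frac13,-\frac13)$. Then
\[
\cL_K\gamma=2i\gamma,\qquad |K|^2=\sum\frac{r_2r_3}{y_1}+\Big(\sum n_jr_j\Big)^2 .
\]
Under Haar measure, $(r_j)$ is uniformly distributed on the simplex. By Dirichlet's integral, the mean of $|K|^2$ with weight $\prod r_j^{N_j-1}$ is $\Phi(N)/42$, where
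\[
\Phi(N)=\frac1p\sum c_1N_2N_3+\Big(\sum n_jN_j\Big)^2+\sum n_j^2N_j .
\]
We show that $\Phi(N)<\frac{21}2$ for all $N$. Then $\int|K|^2|\gamma|^2<\frac14\int|\gamma|^2$, contradicting Lemma \ref{lem:moment}. Up to relabelling there are three cases. We use the identity $s=\frac32n_j^2+\frac12z_j^2$, which also gives $|z_jn_j|\le s/\sqrt3<0.29$.

\smallskip\noindent
\emph{Case $N=(2,2,2)$.} Here $\Phi=\frac{16}p+2s=\frac{104p-100}{3p^2}\le\frac{104^2}{1200}<9.02$.

\smallskip\noindent
\emph{Case $N=(3,2,1)$.} Here
\[
\Phi=\frac{16}p+2s+\frac{2\delta_2-c_2}p+z_2^2-z_2n_2<9.31+\frac{2\delta_2-c_2}p+z_2^2 .
\]
By \eqref{circle}, $z_2$ is an increasing function of $c_2\in[\frac23,2]$, running from $-\frac35$ to $1$. If $c_2\le\frac95$, then $|z_2|\le\frac35$. Moreover $2\delta_2-c_2\le(\sqrt{52}-4)/3$ by \eqref{circle} and Cauchy--Schwarz. So $\Phi<9.31+0.58+0.36=10.25$. If $c_2\ge\frac95$, then $\delta_2^2\le\frac45$, so $2\delta_2<c_2$ and $\Phi<10.31$.

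\smallskip\noindent
\emph{Case $N=(4,1,1)$.} Write $c=c_1$. Then $\Phi=\frac{16-3c}p+12n_1^2+s=\frac{16-3c}p+9s-4z_1^2$, and
\[
p^2(\tfrac{21}2-\Phi)=\tfrac{21}2p^2-(100-3c)p+150+4c^2(3-2c)^2\ \ge\ 6c-8+4c^2(3-2c)^2 .
\]
The inequality holds because the middle expression decreases in $p$ for $p\le2$. The right side is positive for $c\ge\frac43$. For $\frac23\le c\le\frac43$, concavity gives $c(3-2c)\ge w:=\frac{16}9-c>0$. The right side is then at least $4w^2-6w+\frac83>0$.
\end{proof}

\subsection{The adjoint module}

For $H\in\mathfrak{su}(3)$ put $a=x^{-1}Hx$, and define
\[
\tau_1=\frac{a_{22}-a_{33}}{2i},\qquad e_1=-i\sqrt{y_1}\,\bar a_{23},\qquad \sigma_1+i\sigma_1'=e_1f_1,\qquad\rho_1+i\rho_1'=e_1\bar f_2\bar f_3 .
\]
The real functions $\tau_j$ satisfy $\sum\tau_j=0$ and span a plane $\mathcal V$. Scale the $L^2$-product so that $\|\tau_j\|=1$. Then $\langle\tau_1,\tau_2\rangle=-\frac12$, $\|\sigma_j\|^2=\|\sigma'_j\|^2=2y_j$ and $\|\rho_j\|^2=\|\rho'_j\|^2=4y_j$.

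From $da=[a,\vartheta]$ and \eqref{str} we obtain, for $v\in\mathcal V$,
\begin{equation}\label{dga}
\begin{aligned}
dv&=2\sum\langle v,\tau_j\rangle\sigma_j,\qquad d\sigma_1=c_1\rho_1+c_2\rho_2+c_3\rho_3,\\
d\sigma_1'&=-4y_1\tau_1\omega_1+c_1\rho_1'-c_2\rho_2'-c_3\rho_3',\\
d\rho_1&=-2y_1\tau_1\ReO-2c_2(\sigma_1'-\sigma_2')\omega_3-2c_3(\sigma_1'-\sigma_3')\omega_2,\\
d\rho_1'&=2y_1\tau_1\ImO+2c_2(\sigma_1+\sigma_2)\omega_3+2c_3(\sigma_1+\sigma_3)\omega_2 .
\end{aligned}
\end{equation}
The products $\sigma_j\omega_j$, $\sigma'_j\omega_j$ vanish, as do $\rho_j\omega_k$, $\rho_j'\omega_k$ for $k\ne j$. We also have
\begin{gather*}
\sigma_1\ReO=\sigma_1'\ImO=\rho_1'\omega_1,\qquad \sigma_1\ImO=-\sigma_1'\ReO=\rho_1\omega_1,\\
\rho_1\ReO=-\rho_1'\ImO=2\sigma_1\omega_2\omega_3,\qquad\rho_1\ImO=\rho_1'\ReO=2\sigma_1'\omega_2\omega_3 .
\end{gather*}
For $\{j,k,l\}=\{1,2,3\}$, the Hodge star is given by $*\ReO=-\eta\ImO$, $*(\eta\omega_j)=\omega_k\omega_l$ and
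\[
*(\sigma_j'\omega_k)=\eta\sigma_j\omega_l,\quad *(\sigma_j\omega_k)=-\eta\sigma'_j\omega_l,\quad *(\eta\rho_j)=\rho_j\omega_j,\quad*(\eta\rho'_j)=\rho'_j\omega_j .
\]

Complex conjugation on $\SU(3)$ preserves $\varphi$. Combined with $H\mapsto-\bar H$, it fixes $\tau_j,\sigma_j,\rho_j,\ReO$ and reverses $\eta,\omega_j,\sigma_j',\rho_j',\ImO$. So we may treat even and odd forms separately. The real $T^2$-invariant elements of $\Omega^3_{27}$ which depend linearly and equivariantly on $H$ are
\begin{align}
\text{even:}\quad\gamma&=\sum v_j\eta\omega_j+v\ReO+\sum_{j\ne k}A_{jk}\sigma_j'\omega_k+\sum D_j\eta\rho_j',\label{even}\\
\text{odd:}\quad\gamma&=\sum_{j\ne k}A_{jk}\sigma_j\omega_k+\sum D_j\eta\rho_j .\label{odd}
\end{align}
Here $v_j,v\in\mathcal V$ and $A_{jk},D_j\in\mathbb R$. The conditions $\gamma\wedge\varphi=\gamma\wedge\psi=0$ read
\begin{equation}\label{type}
4v=-\sum v_j,\qquad A_{12}+A_{13}=2D_1 .
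\end{equation}

\begin{lemma}\label{lem:8a}
The adjoint module does not occur in $\cE_8$ with charge $0$.
\end{lemma}

\begin{proof}
Let $\gamma\in\cE_8$. Then $\gamma=d\beta$ with $\beta=\frac18d^*\gamma\in\Omega^2_{14}$, and $\|\gamma\|^2=8\|\beta\|^2$.

\smallskip\noindent
\emph{Even case.} Here $\beta=\sum B_j(\rho_j+2\eta\sigma_j')$ with $B_j\in\mathbb R$, and $\|\beta\|^2=12\sum y_jB_j^2$. Put $B=\sum B_j$. By \eqref{dga}, $d\beta$ has the form \eqref{even} with
\[
v_j=8y_jB_j\tau_j,\qquad D_j=2c_j(B-2B_j),\qquad A_{12}+A_{13}=2c_1(B-4B_1).
\]
So \eqref{type} forces $B=0$. Keeping only the terms in $v_j$ and $D_j$, we get
\[
\|\gamma\|^2\ge64\sum(y_j+c_j^2)y_jB_j^2\ge16\|\beta\|^2,
\]
because $y_j+c_j^2=2(c_j-1)^2+3$. Hence $\gamma=0$.

\smallskip\noindent
\emph{Odd case.} The coefficient of $\eta\ReO$ in $d\gamma=0$ is $2\sum y_jD_j\tau_j$, so $T=y_jD_j$ does not depend on $j$. Write $y_1A_{12}=T+u_1$ and $y_1A_{13}=T-u_1$. The coefficient of $\rho_1\omega_1$ in $d\gamma$ is $-c_2A_{12}-c_3A_{13}+c_1(A_{21}+A_{31})+b_1D_1$. Its vanishing says that
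\begin{equation}\label{closed}
c_2(u_1+u_2)-c_3(u_1+u_3)=b_1T .
\end{equation}
Summing cyclically gives $\sum\delta_ju_j=-2T$. Since $b_1/y_1=2(n_3-n_2)$, equation \eqref{closed} also shows that
\[
u_2+u_3=\chi c_1+R_1,\qquad R_j=2Tc_jn_j,
\]
for a single real number $\chi$. Put $U=\sum u_2u_3$. We have $\sum(2-c_j)^2=2$ and $\sum R_j^2\le8T^2$, so
\begin{align*}
2U&=\tfrac12\Big(\sum(u_2+u_3)\Big)^2-\sum(u_2+u_3)^2\\
&\ge2\chi^2+2\chi\sum(2-c_j)R_j-\sum R_j^2\ \ge\ \chi^2-3\sum R_j^2\ \ge\ \chi^2-24T^2 .
\end{align*}

By \eqref{dga} and \eqref{closed}, the coefficients of $\omega_1$ and $\rho_1'$ in $d^*\gamma$ are, up to sign,
\begin{gather*}
4(y_2A_{21}\tau_2+y_3A_{31}\tau_3)=4\big((T-u_2)\tau_2+(T+u_3)\tau_3\big),\\
c_3A_{12}+c_2A_{13}+c_1(A_{23}+A_{32})=\tfrac2{y_1}\big((1+c_1)T-\delta_1u_1\big).
\end{gather*}
As $d^*\gamma\in\Omega^2_{14}$, the form $\rho_1'$ occurs through $\rho_1'-2\eta\sigma_1$, whose squared norm is $12y_1$. Hence
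\[
\|d^*\gamma\|^2=16\Big(3T^2+2\sum u_j^2+U\Big)+48\sum\frac{((1+c_j)T-\delta_ju_j)^2}{y_j}\ge825T^2+32\sum u_j^2+16U .
\]
Here we used Cauchy--Schwarz, with $\sum((1+c_j)T-\delta_ju_j)=9T$ and $\sum y_j=5$. On the other hand,
\[
8\|\gamma\|^2=8\sum\frac{8T^2+4u_j^2}{y_j}\le139T^2+32\sum u_j^2 .
\]
So $0=\|d^*\gamma\|^2-8\|\gamma\|^2\ge494T^2+8\chi^2$. Thus $T=\chi=0$, and $\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:8b}
The adjoint module does not occur in $\cE_{16}$ with charge $0$.
\end{lemma}

\begin{proof}
Let $d\gamma+4*\gamma=0$, so that $d*\gamma=0$. If $\gamma$ is odd, the coefficient of $\eta\omega_2\omega_3$ in $d*\gamma$ is $-4(y_2A_{21}\tau_2+y_3A_{31}\tau_3)$. So all $A_{jk}$ vanish, and $\gamma=0$ by \eqref{type}.

Now let $\gamma$ be even. Write $A_{12}=D_1+F_1$, $A_{13}=D_1-F_1$ and $v_{jk}=\langle v_j,\tau_k\rangle$.

\smallskip\noindent
\emph{Step 1: linear equations for $D_j$ and $F_j$.} Take the coefficients of $\eta\sigma_1\omega_2$ and $\eta\sigma_1\omega_3$ in $d\gamma+4*\gamma$, and of $\sigma_1\omega_2\omega_3$ in $d*\gamma$. They give
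\begin{equation}\label{vs}
\begin{gathered}
v_{21}=(2-c_3)D_1-c_1D_3-2F_1,\qquad v_{31}=(2-c_2)D_1-c_1D_2+2F_1,\\
v_{11}=(3c_1-2)D_1-c_1(D_2+D_3)-2\delta_1F_1 .
\end{gathered}
\end{equation}
So it suffices to show that all $D_j$ and $F_j$ vanish. The coefficients of $\rho_1'\omega_1$ in $d\gamma+4*\gamma$ and of $\eta\rho_1\omega_1$ in $d*\gamma$ give
\begin{align*}
2\langle v,\tau_1\rangle-c_2A_{12}-c_3A_{13}-c_1(A_{21}+A_{31})+(b_1+4)D_1&=0,\\
2\langle v,\tau_1\rangle+c_3A_{12}+c_2A_{13}-c_1(A_{23}+A_{32})&=0 .
\end{align*}
Their difference is
\begin{equation}\label{I}
c_1(F_2-F_3)=(5-3c_1)D_1 .
\end{equation}
By \eqref{vs}, the relation $v_{11}+v_{12}+v_{13}=0$ becomes
\begin{equation}\label{II}
(3c_1-2)D_1-(2-\delta_1)D_2-(2+\delta_1)D_3-2\delta_1F_1+2(F_2-F_3)=0 .
\end{equation}
Finally, the coefficient of $\omega_2\omega_3$ in $d\gamma+4*\gamma$ is
\[
W_1=(4-c_1)v_1+(b_3-c_1)v_2+(b_2-c_1)v_3-4y_2A_{23}\tau_2-4y_3A_{32}\tau_3 .
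\]
Therefore
\[
0=\langle W_3-W_2,\tau_1\rangle=\delta_1(5v_{11}+v_{21}+v_{31})+(10-4c_1)(v_{31}-v_{21})-8y_1F_1+2y_2A_{21}-2y_3A_{31}.
\]
Insert \eqref{vs} and sum cyclically, using $\sum c_j\delta_j=0$. The result is
\begin{equation}\label{III}
\sum\big[(18c_j^2-48c_j+20)F_j+\delta_j(30c_j-26)D_j\big]=0 .
\end{equation}

\smallskip\noindent
\emph{Step 2: the case $p=2$.} For $c=(2,1,1)$, the solutions of \eqref{I} and \eqref{II} are the multiples of $D=(0,-5,5)$, $F=(30,20,20)$. On this vector the left side of \eqref{III} is $-480$. So $\gamma=0$.

\smallskip\noindent
\emph{Step 3: the case $p<2$.} Now the $c_j$ are distinct. Put $d_j=D_j/c_j$, $S=\sum D_j$ and $G_1=2F_1-D_2+D_3$. Equations \eqref{I} and \eqref{II} become
\begin{equation}\label{G}
(10-3c_1)d_1=G_2-G_3+S,\qquad \delta_1G_1=(3c_1^2-6c_1+10)d_1-2S .
\end{equation}
By interpolation we can write $G_j=g_0+(g_1-4g_2)c_j+g_2c_j^2$, and then $G_2-G_3=\delta_1(g_1-g_2c_1)$. The number $\delta_j\Pi'(c_j)=-\delta_1\delta_2\delta_3$ is non-zero and independent of $j$. So we can also write $S=10t\,\delta_j\Pi'(c_j)$ with $t\in\mathbb R$.

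Eliminate $d_1$ from \eqref{G}, divide by $\delta_1$, and reduce modulo $\Pi$. We find that
\[
10(g_0-g_1)+(16g_1-30g_2-3g_0)c+(16g_2-6g_1)c^2=10t\big(12p-50+(9p+20)c-12c^2\big)
\]
at the three points $c=c_j$, hence for all $c$. The unique solution is
\[
(g_0,g_1,g_2)=t\,(84p-150,\ 72p-100,\ 27p-45).
\]
The first equation of \eqref{G} then gives $d_j=t\,\delta_j(6c_j^2-14c_j+9p-5)$. In terms of the $G_j$, the left side of \eqref{III} is
\[
\sum(9c_j^2-24c_j+10)G_j+\sum\delta_j(39c_j-38)D_j .
\]
By \eqref{nums}, these two sums equal $t(972p^2-4014p+3650)$ and $t(-7452p^2+25734p-21650)$. So \eqref{III} reads
\[
-120\,t\,(27p-50)(2p-3)=0 .
\]
Since $p>\frac{50}{27}$, we get $t=0$ and $\gamma=0$.
\end{proof}

The factor $27p-50$ vanishes precisely at the squashed metric on $X_{1,1}$, where the adjoint module does occur by \cite{AS}.

\subsection{Rigidity}

Theorem \ref{thm:AS}, Corollary \ref{cor:weights}, Proposition \ref{prop:charge} and Lemmas \ref{lem:1}--\ref{lem:8b} together prove the following.

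\begin{theorem}\label{thm:aw}
Let $g$ be a homogeneous nearly $\G$ metric on an Aloff--Wallach space, other than the squashed metric on $X_{1,1}$. Then $g$ has no non-zero infinitesimal Einstein deformations.
\end{theorem}

\begin{theorem}\label{thm:main}
The metric of every simply connected homogeneous proper nearly $\G$ manifold is rigid as an Einstein metric. So is the $3$-Sasakian metric on $X_{1,1}$.
\end{theorem}

\begin{proof}
We go through the list of \cite{FKMS}. The squashed $S^7$ and the Berger space have no infinitesimal Einstein deformations by \cite{AS}. The same holds for the metrics in Theorem \ref{thm:aw}. All of these are rigid by Koiso's theorem.

For the squashed metric on $X_{1,1}$, we have $\cE_4=\cE_8=0$ by \cite{AS}. Every non-zero element of $\cE_{16}$ is obstructed to second order by \cite[Theorem 5.1]{DS} and \cite[Theorem 1.2]{NS1}. So Theorem \ref{thm:rigid} applies.
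\end{proof}

A proper nearly $\G$ structure is determined by its metric up to sign. Hence the proper structures above are also isolated among nearly $\G$ structures, modulo scaling and diffeomorphisms.

\end{document}
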